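# Oja's algorithm attains the matrix Bernstein rate for every k, without an eigengap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Oja's algorithm for streaming $k$-PCA, with updates of any rank and a random start, attains the error bound that the matrix Bernstein inequality gives for offline PCA. No eigengap is needed. The burn-in is polylogarithmic in $k$, the dimension and the inverse failure probability $1/\delta$. This answers questions of Huang, Niles-Weed and Ward and of Gu, Kumar, Tian and Yang. We also give a step-size schedule that does not depend on the gap, and a guarantee under second moments only. Finally, we show that every step-size schedule needs a burn-in proportional to $\log^2(1/\delta)$.

## 1. Setting and results

Let $A_1,A_2,\dots$ be independent real $d\times d$ random matrices with a common symmetric mean $\Sigma$, whose eigenvalues are $\lambda_1\ge\dots\ge\lambda_d$. Put $E_t=A_t-\Sigma$. Fix $1\le k<d$ and an independent standard Gaussian matrix $G\in\mathbb R^{d\times k}$. Oja's algorithm, with deterministic step sizes $\eta_t$, is
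$$Q_0=\mathsf{QR}[G],\qquad Q_t=\mathsf{QR}[(I+\eta_tA_t)Q_{t-1}],$$
where $\mathsf{QR}$ is Gram–Schmidt orthonormalization. If the rank drops, which is possible only in Theorem 3, the basis is completed by any measurable rule.

We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean norm, and $\mathbf 1(\Sigma\le\mu)$ for a spectral projector. The letters $c,C,C_0$ denote positive absolute constants. For $\rho>0$, the gap-free error is
$$\operatorname{err}_\rho(Q)=\|\mathbf 1(\Sigma\le\lambda_k-\rho)\,Q\|.$$
Let $V\in\mathbb R^{d\times k}$ hold $k$ leading orthonormal eigenvectors. If $\lambda_k-\lambda_{k+1}\ge\rho$, then $\operatorname{err}_\rho(Q)=\|QQ^\top-VV^\top\|$.

Our main hypothesis is
$$\|\Sigma\|\le M,\qquad \|E_t\|\le M\ \text{a.s.},\qquad \|\mathbb E E_tE_t^\top\|,\ \|\mathbb E E_t^\top E_t\|\le\sigma^2. \tag{H1}$$
Under (H1), the matrix Bernstein inequality [10] shows that offline PCA on $T$ samples has, with probability $1-\delta$, error at most
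$$C\Big(\frac\sigma\rho\sqrt{\frac{\log(d/\delta)}T}+\frac{M\log(d/\delta)}{\rho T}\Big).$$

### Previous results

Huang, Niles-Weed and Ward [5] assume a gap $\rho$ and an almost sure bound $M$ on the Ky Fan norm $(\sum_{i\le k}s_i(E_t)^2)^{1/2}$, where $s_i$ denotes the $i$th largest singular value. Their formal statements also take $M\ge\|\Sigma\|$. They prove
$$\operatorname{err}_\rho(Q_T)\le C\frac M\rho\sqrt{\frac{\log(Mk/\rho\delta)}{T-T_0}},\qquad T_0\asymp\frac{k}{\delta^2}\,\frac{M^2}{\rho^2}\log^4\frac{dM}{\delta\rho}.$$
They ask for a gap-free theorem, and for step sizes that do not require knowledge of the gap. The other closest results are as follows.

- For $k=1$ with a gap, Jain et al. [6] match matrix Bernstein with constant success probability.
- For $k=1$ without a gap, Gu, Kumar, Tian and Yang [4] obtain error $\varepsilon$ from $\tilde O(\sigma^2/(\rho\varepsilon)^2+\lambda_1/\rho)$ samples, using only second moments. Their bound for Oja's algorithm is polynomial in $1/\delta$, and they obtain high probability with a different, boosted algorithm. They leave $k>1$ open.
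- For rank-one updates, Allen-Zhu and Li [2] and Liang [7] give gap-free bounds for all $k$, with burn-in polynomial in $1/\delta$.
- For rank-one updates with a gap, the sample-size conditions of Xu and Li [12] and of Pham, Rinaldo and Sarkar [9] contain factors $k^3/\delta^2$ and $k^2/\delta$, respectively. The latter also give a boosted, averaged variant that need not know the gap. Its burn-in is polynomial in $k$.

The leading terms in [7, 9, 12] use finer, distribution-specific variances, which we do not try to recover.

### New results

For positive integers $\beta$ and $L$, consider the usual two-phase schedule
$$T_0=2\beta L,\qquad \eta_t=\frac{16}{\rho\,(\beta+(t-T_0)_+)}. \tag{1}$$

**Theorem 1.** Assume (H1). Let $0<\rho\le2M$, $\delta\in(0,1)$, $L=\lceil\log(16d/\delta)\rceil$ and $\ell=\log(16k/\delta)$. Use (1) with either of the following choices.

(a) For an arbitrary spectrum, $\beta=\lceil C_0(\sigma^2L/\rho^2+M/\rho)\,\ell\rceil$.

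(b) If $\lambda_k-\lambda_{k+1}\ge\rho$, $\beta=\lceil C_0(\sigma^2/\rho^2+M/\rho)(\ell+\log L)\rceil$.

Then for each $T\ge2T_0$, with probability at least $1-\delta$,
$$\operatorname{err}_\rho(Q_T)\le C\Big(\frac\sigma\rho\sqrt{\frac{\ell}{T}}+\frac{M\ell}{\rho T}\Big).$$

This improves [5] in four ways:

- The eigengap is not needed.
- The factor $k/\delta^2$ disappears from the burn-in.
- The operator norm replaces the Ky Fan norm, which saves up to another factor $k$ in samples.
- In the leading term, $\sigma$ replaces $M$ and $\log(M/\rho)$ disappears.

At a logarithmic cost, a single schedule works for all $\rho$. Let $Q_T^{(j)}$ denote the first $j$ columns of $Q_T$.

**Theorem 2.** Assume (H1). Let $T=2n\ge4$, $\ell=\log(16k^2T/\delta)$ and $L=\log(16dkT/\delta)$. Set
$$\eta=10^{-3}\min\Big\{\frac1{\sigma\sqrt{\ell T}},\frac1{M\ell}\Big\},\qquad h=\frac{2\log n}n,\qquad \eta_t=\eta\,(1+h)^{-(t-n)_+},$$
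and let $\Gamma=CL(\sigma\sqrt{\ell/T}+M\ell/T)$. With probability at least $1-\delta$, simultaneously for all $j\le k$ and $\rho>0$,
$$\|\mathbf 1(\Sigma\le\lambda_j-\rho)Q_T^{(j)}\|\le\Gamma/\rho,\qquad Q_T^{(j)\top}\Sigma\, Q_T^{(j)}\succeq(\lambda_j-2\Gamma)I.$$

The next result needs no almost sure bound. Its hypothesis is
$$\|\Sigma\|\le M,\qquad \mathbb E\|E_tX\|_F^2\le\nu^2\|X\|^2\quad\text{for all }X\in\mathbb R^{d\times k}. \tag{H2}$$
One can always take $\nu^2=k\sup_t\|\mathbb EE_t^\top E_t\|$.

**Theorem 3.** Assume (H2) and $0<\rho\le 2M$. Use (1) with any integer $L\ge\log(16d/\delta)$ and $\beta=\lceil C_0(\nu^2L/(\delta\rho^2)+M/\rho)\rceil$. For each $T\ge2T_0$, with probability at least $1-\delta$,
$$\|\mathbf 1(\Sigma\le\lambda_k-\rho)Q_T\|_F\le\frac{C\nu}{\rho\sqrt{\delta T}}+\sqrt k\,e^{-L}.$$

This extends the rate of [4] to every $k$. Our last result is a lower bound.

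**Theorem 4.** Let $1\le k<d$ and $0<\rho\le cM$. There are i.i.d. positive definite $A_t$ with $\lambda_k-\lambda_{k+1}=\rho$, $\|\Sigma\|\le M$ and $\|E_t\|_F\le M$ for which the following holds. For all $T\ge1$, all deterministic $\eta_t\ge0$ and all $0<\varepsilon\le1/3$,
$$\mathbb P\big(\operatorname{err}_\rho(Q_T)\ge1/\sqrt2\big)\ge c\,e^{-C\rho\sqrt T/M},\qquad \mathbb P\big(\operatorname{err}_\rho(Q_T)>\varepsilon\big)\ge\tfrac14e^{-C\varepsilon^2\rho^2T/M^2}.$$

Consider the class (H1) with $\sigma=M$ and gap $\rho\le cM$, and let $\varepsilon\le1/3$ and $\delta\le\min(c,1/d)$. Theorems 1(b) and 4 show that the worst-case sample complexity of optimally tuned Oja is
$$\Theta\Big(\frac{M^2}{\rho^2}\Big[\frac{\log(1/\delta)}{\varepsilon^2}+\log^2(1/\delta)\Big]\Big).$$
Offline PCA needs only the first term.

### Method

Earlier proofs follow tangents of principal angles, which are huge at a random start. We follow sines. The mean update never increases the sines relative to any spectral threshold, and the noise changes them almost like a martingale. This controls a warm start (Sections 2 and 3).

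The main new step, in Section 4, appends $k$ noiseless coordinates carrying an artificial eigenvalue. This reduces a random start in $\mathbb R^d$ to two warm starts in $\mathbb R^{d+k}$.

Several ingredients are borrowed:

- The two-phase schedule comes from [2, 5], and the use of independence between $G$ and the matrix product from [6].
- Lemma 7 adapts the Ahlswede–Winter method [1], in the spirit of intrinsic-dimension bounds [8].
- Geometric step decay is inspired by [3], and integration over $\rho$ appears in [4].
- The averaging argument in Section 6 resembles Wegner's [11].

We use three standard inequalities:

- **Golden–Thompson:** $\operatorname{tr}e^{H+K}\le\operatorname{tr}e^He^K$ for symmetric $H,K$.
- **Mirsky:** the vector $(s_i(X+Y)-s_i(X))_i$ has sup norm at most $\|Y\|$ and Euclidean norm at most $\|Y\|_F$.
- **Ville:** a nonnegative supermartingale started at $z$ ever exceeds $z/p$ with probability at most $p$.

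## 2. One step

Let $\mathcal S\subset\mathbb R^n$ be a $k$-dimensional subspace with orthonormal basis $Q$, and let $P$ be an orthogonal projector. Put $s_i(P,\mathcal S)=s_i(PQ)$. By Courant–Fischer,
$$s_i(P,\mathcal S)=\max_{\mathcal U\subset\mathcal S,\ \dim\mathcal U=i}\ \min_{0\ne y\in\mathcal U}\frac{|Py|}{|y|}. \tag{2}$$

A *system* is a triple $(S,\mu,P)$ in which $S$ is symmetric, $\|S\|\le M$, $|\mu|\le M$, and $P$ is either $\mathbf 1(S<\mu)$ or $\mathbf 1(S\le\mu)$. For $0<\gamma\le2M$, call $\mathcal S$ *$\gamma$-good* if $\|\mathbf 1(S<\mu+\gamma)Q\|^2\le1/2$. By convention, every subspace is $0$-good.

**Lemma 5 (drift).** If $0\le\eta M\le1/2$ and $\mathcal S$ is $\gamma$-good, then for all $i$,
$$s_i(P,(I+\eta S)\mathcal S)\le e^{-\eta\gamma/4}s_i(P,\mathcal S).$$

*Proof.* Let $D=(I+\eta S)/(1+\eta\mu)$. Its eigenvalues lie in $(0,1]$ on the range of $P$ and are at least $1$ on the kernel of $P$. On the range of $\mathbf 1(S\ge\mu+\gamma)$ they are at least $1+2\eta\gamma/3$.

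For a unit vector $y\in\mathcal S$ with $p=|Py|^2$, it follows that
$$|PDy|^2\le p,\qquad |(I-P)Dy|^2\ge1-p+2\eta\gamma/3.$$
Since $\eta\gamma\le1$,
$$\frac{|PDy|^2}{|Dy|^2}\le \frac p{1+2\eta\gamma/3}\le e^{-\eta\gamma/2}p.$$
Now apply (2). ∎

For a random matrix $X$, define the norm
$$[X]=\|\mathbb EX^\top X\|^{1/2}=\sup_{|y|=1}(\mathbb E|Xy|^2)^{1/2}.$$
If $R$ is random with $\|R\|\le r$ almost surely, then $[RX]\le r[X]$. If $R$ is deterministic, then $[XR]\le[X]\,\|R\|$. By Cauchy–Schwarz, $\|\mathbb EXY\|\le[X^\top][Y]$.

**Lemma 6 (normalization).** Let $Q$ be a deterministic $n\times k$ matrix with orthonormal columns, and let $Y$ be a centered random $n\times k$ matrix. Any $k$-dimensional subspace containing the range of $Q+Y$ has an orthonormal basis $Q+\Delta$ with the following properties.

(a) If $\|Y\|\le b\le1/10$ a.s. and $[Y]^2,[Y^\top]^2\le v$, then $\|\Delta\|\le2b$, $\ [\Delta]^2,[\Delta^\top]^2\le9v$, and $\|\mathbb E\Delta\|\le5v$.

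(b) If $\mathbb E\|Y\|_F^2\le v$, then $\mathbb E\|\Delta\|_F^2\le4v$ and $\|\mathbb E\Delta\|_F\le3v$.

*Proof.* Take a polar decomposition $Q+Y=Q'(I+K)$, where $Q'$ is an orthonormal basis of the given subspace and $I+K\succeq0$. Put $\Delta=Q'-Q$. Mirsky's inequality gives $\|K\|\le\|Y\|$ and $\|K\|_F\le\|Y\|_F$. We have
$$\Delta=Y-Q'K,\qquad \Delta(I+K)=Y-QK,\qquad (2I+K)K=Q^\top Y+Y^\top Q+Y^\top Y. \tag{3}$$
Taking expectations in the last two identities gives
$$\mathbb E\Delta=\tfrac12Q\,\mathbb E(K^2-Y^\top Y)-\mathbb E(\Delta K). \tag{4}$$
The first identity in (3) gives $\|\Delta\|\le2\|Y\|$ and $\|\Delta\|_F\le2\|Y\|_F$. With (4), this proves (b).

For (a), the third identity gives $[K]\le\frac{2+b}{2-b}\sqrt v\le1.2\sqrt v$. The first then gives $[\Delta]\le2.2\sqrt v$. The second gives $\Delta^\top=(I+K)^{-1}(Y^\top-KQ^\top)$, so $[\Delta^\top]\le2.2\sqrt v/0.9\le3\sqrt v$. Finally, (4) gives $\|\mathbb E\Delta\|\le1.22v+3.6v\le5v$. ∎

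For $X\in\mathbb R^{n\times k}$ with $n\ge k$, let $\Phi(X)=\sum_{i=1}^k\cosh s_i(X)$.

**Lemma 7 (potential).** Let $X$ be deterministic and let $Z$ be random with $\|Z\|\le1$. Put $\kappa=\|\mathbb EZ\|+\max([Z]^2,[Z^\top]^2)$. Then $\mathbb E\Phi(X+Z)\le e^{2\kappa}\Phi(X)$.

*Proof.* Let $H=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$, and define $K$ from $Z$ in the same way. Then $\operatorname{tr}e^H=2\Phi(X)+n-k$. The matrix $J=\mathbb E(K+K^2)$ satisfies $\|J\|\le\kappa$ and $\operatorname{tr}J=2\operatorname{tr}\mathbb EZ^\top Z\le2k\kappa$.

Golden–Thompson and $e^K\preceq I+K+K^2$ give
$$2\,\mathbb E\Phi(X+Z)-2\Phi(X)\le\operatorname{tr}(e^HJ)=\operatorname{tr}J+\operatorname{tr}((e^H-I)J).$$
The trace norm of $e^H-I$ is $2\sum_i\sinh s_i(X)\le2\Phi(X)$, and $k\le\Phi(X)$. So the right side is at most $4\kappa\Phi(X)$. ∎

## 3. Maximal inequalities

Fix a system, times $a<b$, and a deterministic $k$-dimensional subspace $\mathcal S_a$. Let
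$$\mathcal S_t=(I+\eta_tS+\eta_tE_t)\mathcal S_{t-1},$$
completed to dimension $k$ if necessary. Here the $E_t$ are independent and centered, and $0<\eta_tM\le1/20$. Let $Q_t$ be an orthonormal basis of $\mathcal S_t$. For $\gamma\in[0,2M]$, put
$$x_t=\|PQ_t\|,\qquad y_t=\|PQ_t\|_F,\qquad w_t=\exp\Big(-\frac\gamma4\sum_{j=t+1}^b\eta_j\Big),$$
$$W=\sum_{t=a+1}^bw_t\eta_t^2,\qquad m=\max_{a<t\le b}w_t\eta_t.$$
Let $\mathcal G_t$ be the event that $\mathcal S_j$ is $\gamma$-good for all $a\le j<t$.

**Proposition 8.**

(a) Assume the noise bounds in (H1), and let $u>0$. With probability at least $1-2ke^{-u}$, every $t\in[a,b]$ for which $\mathcal G_t$ holds satisfies
$$w_tx_t\le w_ax_a+40\sigma^2W+17\sigma\sqrt{uW}+4Mum. \tag{5}$$

(b) Assume the noise bound in (H2), and let $p>0$. With probability at least $1-p$, every $t\in[a,b]$ for which $\mathcal G_t$ holds and $y_a,\dots,y_{t-1}\le1$ satisfies
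$$w_ty_t\le w_ay_a+7\nu\sqrt{W/p}.$$

*Proof.* Condition on the past up to time $t-1$, and work on $\mathcal G_t$. Let $D=I+\eta_tS$, so that $\|D^{-1}\|\le2$. Let $\tilde Q$ be an orthonormal basis of $D\mathcal S_{t-1}$. Lemma 5 gives
$$w_ts_i(P\tilde Q)\le w_{t-1}s_i(PQ_{t-1}). \tag{6}$$
The space $\mathcal S_t$ contains the range of $\tilde Q+Y$, where $Y=\eta_tE_tD^{-1}\tilde Q$ is centered. Let $\tilde Q+\Delta$ be the basis of $\mathcal S_t$ given by Lemma 6.

(a) Let $0<\theta\le1/(4Mm)$ and $\Phi_t=\Phi(\theta w_tPQ_t)$. Lemma 6(a) applies, with $\|Y\|\le2\eta_tM$ and $v=4\eta_t^2\sigma^2$. Apply Lemma 7 to $X=\theta w_tP\tilde Q$ and $Z=\theta w_tP\Delta$, and use (6). This gives
$$\mathbb E_{t-1}\Phi_t\le e^{r_t}\Phi_{t-1},\qquad r_t=(40\theta+72\theta^2)\sigma^2w_t\eta_t^2.$$
Hence $\mathbf 1_{\mathcal G_t}\Phi_t\exp(-\sum_{a<j\le t}r_j)$ is a nonnegative supermartingale, with initial value at most $ke^{\theta w_ax_a}$.

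Since $\Phi_t\ge\frac12e^{\theta w_tx_t}$, Ville's inequality shows that, with probability at least $1-2ke^{-u}$, whenever $\mathcal G_t$ holds,
$$w_tx_t\le w_ax_a+40\sigma^2W+72\theta\sigma^2W+u/\theta.$$
Choose $\theta=\min\{\sqrt{u/(72\sigma^2W)},\,1/(4Mm)\}$.

(b) Add the conditions $y_a,\dots,y_{t-1}\le1$ to $\mathcal G_t$. Let $\Psi(X)=(\|X\|_F-w_ay_a)_+^2$, the squared distance from $X$ to a Frobenius ball centered at $0$. If $X^*$ is the point of that ball nearest to $X$, then
$$\Psi(X+Z)\le\Psi(X)+2\langle X-X^*,Z\rangle+\|Z\|_F^2.$$
Take $X=w_tP\tilde Q$ and $Z=w_tP\Delta$, so that $\|X-X^*\|_F\le\|X\|_F\le w_t$. Write $\Psi_t=\Psi(w_tPQ_t)$. By (6) and Lemma 6(b) with $v=4\eta_t^2\nu^2$,
$$\mathbb E_{t-1}\Psi_t\le\Psi_{t-1}+40\nu^2w_t\eta_t^2.$$
Apply Ville's inequality to $\mathbf 1_{\mathcal G_t}\Psi_t+40\nu^2\sum_{t<j\le b}w_j\eta_j^2$, whose initial value is $40\nu^2W$. ∎

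When $\gamma=0$, we have $w_t=1$ and $\mathcal G_t$ always holds. The proposition then says that a warm start stays warm, at every threshold $\mu$, whether or not there is a gap at $\mu$.

## 4. A random start reduces to two warm starts

We may assume $\lambda_k-\rho\ge\lambda_d$, since otherwise the error is zero. All thresholds below then lie in $[-M,M]$. We continue to assume $\eta_tM\le1/20$. Let $L\ge\log(16d/\delta)$, and put
$$\mu_1=\lambda_k-\rho/4,\qquad \mu_2=\lambda_k-\rho/2,\qquad P'=\mathbf 1(\Sigma<\mu_2),$$
$$B_t=(I+\eta_tA_t)\cdots(I+\eta_1A_1),\qquad \pi_t(\mu)=\prod_{j\le t}(1+\eta_j\mu).$$

Define two $k$-dimensional subspaces of $\mathbb R^d\oplus\mathbb R^k$, which we call the *lifts*:
$$\mathcal S_t^{1}=\{(B_tVz,\ e^{-L}\pi_t(\mu_1)z):z\in\mathbb R^k\},$$
$$\mathcal S_t^{2}=\{(B_tGz,\ e^{L}\|G\|\pi_t(\mu_2)z):z\in\mathbb R^k\}.$$
Conditionally on $G$, lift $i$ evolves as in Section 3, with $S_i=\Sigma\oplus\mu_iI_k$ and noise $E_t\oplus0$. We equip the lifts with the projectors
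$$P_1=\mathbf 1(S_1\le\mu_1),\qquad P_2=\mathbf 1(S_2<\mu_2)=P'\oplus0.$$
The extra coordinates lie in the range of $P_1$ and in the kernel of $P_2$. It follows that **both lifts start with $x_0\le e^{-L}$**.

**Lemma 9 (lifting).** Suppose $\rho\sum_{t\le T_0}\eta_t\ge30L$. Outside an event of probability $\delta/4$, the following implication holds. If $s_1(P_1,\mathcal S^1_{T_0})\le1/2$, then $B_{T_0}G$ has rank $k$ and Oja's iterate satisfies
$$s_i(P'Q_{T_0})\le2\,s_i(P_2,\mathcal S^2_{T_0})\qquad\text{for all }i\le k.$$

*Proof.* Drop the subscript $T_0$. Let $R\in\mathbb R^{d\times k}$ hold $k$ leading right singular vectors of $B$. Since $B$ is independent of $G$, the matrix $H=R^\top G$ is a standard $k\times k$ Gaussian matrix.

Put $p=\delta/8$. The norm of column $i$ of $H^{-1}$ is the reciprocal of the distance from row $i$ of $H$ to the span of the other rows. That distance is distributed as $|N(0,1)|$, so it is below $p/k$ with probability at most $p/k$. Thus $\|H^{-1}\|\le k^{3/2}/p$ with probability at least $1-p$. Markov's inequality gives $\|G\|\le\sqrt{dk/p}$ with probability at least $1-p$. So, outside an event of probability $\delta/4$,
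$$\|G\|\,\|H^{-1}\|\le(d/p)^{5/2}\le e^{3L}.$$

The hypothesis on the first lift gives, for every $z$,
$$e^{-L}\pi(\mu_1)|z|\le\tfrac12\big(|BVz|+e^{-L}\pi(\mu_1)|z|\big).$$
Hence $s_k(B)\ge s_k(BV)\ge e^{-L}\pi(\mu_1)$.

Also $(1+\eta_t\mu_2)/(1+\eta_t\mu_1)\le1-\eta_t\rho/6$, so $\pi(\mu_1)\ge e^{5L}\pi(\mu_2)$. Combining these bounds,
$$|BGz|\ge s_k(B)\,|Hz|\ge e^{L}\|G\|\pi(\mu_2)|z|.$$
Thus $BG$ has rank $k$, and its range is that of $Q_{T_0}$. The vector $y\in\mathcal S^2$ corresponding to $z$ satisfies $|y|\le2|BGz|$ and $|P_2y|=|P'BGz|$. Apply (2). ∎

## 5. Proofs of the upper bounds

For $u\ge1$, call a time interval $I$ *$u$-quiet* if
$$\sigma^2u\sum_{t\in I}\eta_t^2\le10^{-6},\qquad Mu\max_{t\in I}\eta_t\le10^{-3}.$$
On such an interval, the last three terms of (5) sum to at most $1/32$, for any $\gamma$.

**Lemma 10.** Assume (H1) and the hypotheses of Lemma 9. Let $\ell\ge\log(16k/\delta)$, and suppose that

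1. each lift has $x_{T_0}\le1/4$ with probability at least $1-\delta/8$;
2. the interval $(T_0,T]$ is $\ell$-quiet.

Then, with probability at least $1-\delta$,
$$\operatorname{err}_\rho(Q_T)\le w_{T_0}+40\sigma^2W+17\sigma\sqrt{\ell W}+4M\ell m, \tag{7}$$
where $w_t,W,m$ are defined with $a=T_0$, $b=T$ and $\gamma=\rho/2$. Both conditions hold if $(0,T]$ is $\ell$-quiet.

*Proof.* By condition 1 and Lemma 9, $\|P'Q_{T_0}\|\le1/2$ with probability at least $1-\delta/2$. Condition on such a past. We apply Proposition 8(a) twice with $u=\ell$. Each application fails with probability at most $\delta/8$.

First use the system $(\Sigma,\mu_2,P')$ with $\gamma=0$. This gives $\|P'Q_t\|\le17/32<1/\sqrt2$ for all $t\in[T_0,T]$. Thus all these iterates are $(\rho/2)$-good for the system $(\Sigma,\lambda_k-\rho,\mathbf 1(\Sigma\le\lambda_k-\rho))$. Applying the proposition to this second system with $\gamma=\rho/2$ gives (7).

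If $(0,T]$ is $\ell$-quiet, apply the proposition to each lift with $\gamma=0$. With probability at least $1-\delta/8$, it gives $x_{T_0}\le e^{-L}+1/32\le1/4$. ∎

**Estimates for schedule (1).** We have $\rho\sum_{t\le T_0}\eta_t=32L$, and
$$\max_t\eta_t=\frac{16}{\rho\beta},\qquad \sum_{t>T_0}\eta_t^2\le\frac{256}{\rho^2\beta},\qquad \sum_{t\ge1}\eta_t^2\le\frac{768L}{\rho^2\beta}. \tag{8}$$
In particular, $\eta_tM\le1/20$ in Theorems 1 and 3 when $C_0$ is large.

For $t\ge T_0$, let $n_t=\beta+t-T_0$. If $T\ge2T_0$, then $n_T\ge T/2$. The weights in (7) satisfy
$$w_t=\exp\Big(-\sum_{j=t+1}^T\frac2{n_j}\Big)\le\Big(\frac{n_t+1}{n_T+1}\Big)^2\le\Big(\frac{4n_t}T\Big)^2.$$
Since $T\ge4\beta L$, it follows that
$$W\le\frac C{\rho^2T},\qquad m\le\frac C{\rho T},\qquad w_{T_0}\le\frac{16\beta^2}{T^2}\le\frac{4\beta}{LT}. \tag{9}$$

### Proof of Theorem 1

We check the conditions of Lemma 10. In case (a), (8) shows that $(0,T]$ is $\ell$-quiet for large $C_0$.

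In case (b), (8) gives condition 2. To prove condition 1, split $(0,T_0]$ into $L$ windows of length $2\beta$. For large $C_0$, each window is $u$-quiet with $u=\ell+\log(2L)$. The gap implies
$$P_1=\mathbf 1(S_1<\mu_1+\rho/4),\qquad P_2=\mathbf 1(S_2\le\lambda_k-\rho)=\mathbf 1(S_2<\lambda_k-3\rho/4).$$
Use the systems $(S_1,\mu_1,P_1)$ and $(S_2,\lambda_k-\rho,P_2)$. In either one, $\mathcal S_t$ is $(\rho/4)$-good whenever $x_t\le1/\sqrt2$.

Suppose $x_a\le1/4$ at the start of a window $(a,b]$. Proposition 8(a) with $\gamma=0$ gives $x_t\le9/32$ throughout the window, so all these subspaces are $(\rho/4)$-good. The proposition with $\gamma=\rho/4$ then gives
$$x_b\le e^{-2}/4+1/32\le1/4.$$
For each lift, the total failure probability over all windows is at most $2L\cdot2ke^{-u}=\delta/8$. This proves condition 1.

In both cases $\beta/L\le C(\sigma^2/\rho^2+M/\rho)\ell$. Put $z=\sigma^2\ell/(\rho^2T)$. Then (7) and (9) give
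$$\operatorname{err}_\rho(Q_T)\le C\Big(z+\sqrt z+\frac{M\ell}{\rho T}\Big).$$
If $z\le1$, this is the claim. If $z>1$, the claim holds because the error is at most $1$. ∎

### Proof of Theorem 2

The first $j$ columns form a run of Oja's algorithm with $j$ in place of $k$. The interval $(0,T]$ is $\ell$-quiet. Put $\rho_0=30L/(\eta n)$. For each $j\le k$ and $\rho\in[\rho_0,2M]$, Lemma 10 applies with $T_0=n$ and failure probability $\delta/(kT)$. We estimate the right side of (7).

For $t\ge n$ we have $\sum_{i=t+1}^T\eta_i=(\eta_t-\eta_T)/h$. Since $h\le1$, we have $\eta_T\le\eta e^{-nh/2}=\eta/n$, and so $\rho\eta_T/h\le1$. Therefore
$$w_t\le2e^{-\rho\eta_t/(8h)},\qquad w_t\eta_t\le6h/\rho\qquad(n\le t\le T).$$
Also $w_t-w_{t-1}\ge w_t\rho\eta_t/16$, so $\sum_{t>n} w_t\eta_t\le16/\rho$. Hence
$$m\le\frac{6h}\rho,\qquad W\le\frac{96h}{\rho^2},\qquad w_n\le\frac{6h}{\rho\eta}.$$

Put $z=L/(\rho\eta T)\le1$. Using $h\le4L/T$, $M\ell\le1/\eta$ and $\sigma^2\ell\le1/(\eta^2T)$, we obtain $w_n+M\ell m\le Cz$ and $\sigma^2\ell W\le Cz^2$. So the right side of (7) is at most $Cz$.

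Take a union bound over $j\le k$ and the values $\rho=2^i\rho_0\le2M$ with $i\ge0$, of which there are at most $T$. The error is nonincreasing in $\rho$, is at most $1$, and vanishes for $\rho>2M$. The bound $CL/(\rho\eta T)$ therefore extends to all $\rho>0$, which is the first claim.

For a unit vector $y$ in the range of $Q_T^{(j)}$,
$$\lambda_j-y^\top\Sigma y\le\int_0^\infty|\mathbf 1(\Sigma\le\lambda_j-\rho)y|^2\,d\rho\le\int_0^\infty\min(1,\Gamma^2/\rho^2)\,d\rho=2\Gamma.$$
This is the second claim. ∎

### Proof of Theorem 3

We use Proposition 8(b) four times, each with $p=\delta/8$. By (8), for large $C_0$,
$$\xi:=7\nu\Big(\frac8\delta\sum_{t\ge1}\eta_t^2\Big)^{1/2}\le\frac{C\nu}\rho\sqrt{\frac L{\delta\beta}}\le\frac1{32}.$$
Both lifts have $y_0\le\sqrt k\,e^{-L}\le1/16$. With $\gamma=0$, the proposition gives $y_t\le\sqrt k\,e^{-L}+\xi\le1/4$ for both lifts and all $t\le T_0$. The side conditions $y_j\le1$ follow by induction on $t$. Lemma 9 now gives
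$$\|P'Q_{T_0}\|_F\le2(\sqrt k\,e^{-L}+\xi)\le1/2.$$

A third application, to $(\Sigma,\mu_2,P')$ with $\gamma=0$, gives $\|P'Q_t\|_F\le17/32$ on $[T_0,T]$. This verifies both side conditions for the system with $P=\mathbf 1(\Sigma\le\lambda_k-\rho)\preceq P'$ and $\gamma=\rho/2$. The fourth application gives
$$\|PQ_T\|_F\le2w_{T_0}(\sqrt k\,e^{-L}+\xi)+7\nu\sqrt{8W/\delta}.$$
By (9), $w_{T_0}\le L^{-2}\le1/2$ and $W\le C/(\rho^2T)$. Moreover,
$$w_{T_0}\xi\le \frac{C\nu\sqrt{\beta L}}{\rho\sqrt\delta\,T}\le \frac{C\nu}{\rho\sqrt{\delta T}}.$$
The total failure probability is at most $4\cdot\delta/8+\delta/4<\delta$. ∎

## 6. Proof of Theorem 4

**The instance.** By scaling, take $M=5$. Let $K=5e^8$ and assume $K\rho\le1/2$. Put
$$\Sigma=4I+\tfrac\rho2\operatorname{diag}(I_k,-I_{d-k}).$$
Identify the plane of coordinates $k,k+1$ with $\mathbb C$. Let $E_t$ act on this plane by $\omega\mapsto z_t\bar\omega$, and by zero on its orthogonal complement. The $z_t$ are i.i.d. with the log-concave density
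$$f(z)=\tfrac3\pi(1-|z|^2)_+^2.$$
Then $E_t$ is symmetric and centered, $\|E_t\|_F\le\sqrt2$, and $A_t\succ0$.

**An overlap bound.** Every unit directional derivative of $\sqrt f$ has squared $L^2$ norm $3$. Hence, for $s\in\mathbb C$ with $|s|\le1/2$,
$$\int\sqrt{f(z)f(z+s)}\,dz=1-\tfrac12\big\|\sqrt f-\sqrt{f(\cdot+s)}\big\|_2^2\ge1-\tfrac32|s|^2\ge e^{-3|s|^2}.$$
Any two densities satisfy $\int\min(p,q)\ge\frac12(\int\sqrt{pq})^2$, by Cauchy–Schwarz. So the product density $f_n$ on $\mathbb C^n$ satisfies
$$\int\min\{f_n(z),f_n(z+s\mathbf 1)\}\,dz\ge\tfrac12e^{-6n|s|^2}. \tag{10}$$

**The second inequality.** We use Le Cam's two-point method. Rotate the model in the plane by an angle $\alpha$ with $\sin\alpha=3\varepsilon$. Since $f$ is radial, this has the same effect in law as shifting each $z_t$ by $\frac\rho2(e^{2i\alpha}-1)$, which has modulus $3\varepsilon\rho$.

The two leading eigenspaces are at distance $3\varepsilon$, so no output is within $\varepsilon$ of both. By (10), the two failure probabilities sum to at least $\frac12e^{-54\varepsilon^2\rho^2T}$. They are equal, because Oja's algorithm is rotation-equivariant. This proves the second inequality.

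**Reduction to an angle.** Choose a unit vector $v$, depending only on the first $k-1$ rows of $G$, such that the first $k-1$ coordinates of $Gv$ vanish. They also vanish in $B_tGv$. Let $\phi_t$ be the argument of the planar component of $B_tGv$. Then $\phi_0$ is uniform and
$$\operatorname{err}_\rho(Q_T)\ge|\sin\phi_T|.$$

Put $\tau_t=\eta_t/(1+4\eta_t)\in[0,1/4)$ and $\zeta_t=z_te^{-2i\phi_{t-1}}$. Since $f$ is radial, the $\zeta_t$ are i.i.d. with density $f$ and independent of $\phi_0$. We may take the real-valued angles to satisfy
$$\phi_t=F_t(\phi_{t-1},\zeta_t),\qquad F_t(\phi,\zeta)=\phi+\arg\big(1+\tau_t(\tfrac\rho2e^{-2i\phi}+\zeta)\big).$$
For $|\zeta|\le3/2$, the number $q$ inside $\arg$ has $|q-1|\le1/2$. So $|1/q|\le2$ and $\operatorname{Re}(1/q)\ge2/3$. Therefore
$$F_t(\phi+\pi,\zeta)=F_t(\phi,\zeta)+\pi,\qquad|\partial_\phi F_t-1|\le2\rho\tau_t\le\tfrac12,\qquad \tfrac23\tau_t\le\partial_{\operatorname{Im}\zeta}F_t\le2\tau_t. \tag{11}$$

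Call an angle *bad* if $|\sin\phi|\ge1/\sqrt2$. We use the following elementary fact. If the range of a $\Lambda$-Lipschitz function on an interval contains an interval of length $\pi$, then the function takes bad values on a set of measure at least $\pi/(2\Lambda)$.

Let $r=\lceil\rho\sqrt T\rceil$.

**Case 1: $\rho\sum_{t\le T}\tau_t\le2r$.** Fix all the $\zeta_t$. By (11), the map $\phi_0\mapsto\phi_T$ is $e^{4r}$-Lipschitz and increases by $\pi$ over any interval of length $\pi$. So $\phi_T$ is bad with probability at least $\frac12e^{-4r}$.

**Case 2: $\rho\sum_{t\le T}\tau_t>2r$.** Going backward from $T$, cut off $r$ consecutive time intervals, each with $1\le\rho\sum\tau_t\le2$. The shortest of them, $I$, has $\rho^2|I|\le\rho^2T/r\le r$.

Fix $\phi_0$ and all the $\zeta_t$, with $|\zeta_t|\le1$. For $t\in I$, replace $\zeta_t$ by $\zeta_t+ia$, where $0\le a\le h:=K\rho$. By (11) and the chain rule, the angle at the end of $I$ has derivative in $a$ at least
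$$\frac23\Big(\sum_{t\in I}\tau_t\Big)\prod_{t\in I}(1-2\rho\tau_t)\ge\frac{2e^{-8}}{3\rho}.$$
So it increases by at least $\pi$ as $a$ runs over $[0,h]$. The later maps are increasing and commute with translation by $\pi$, so $\phi_T$ also increases by at least $\pi$.

The chain rule also gives $0\le\partial_a\phi_T\le(4/\rho)e^{4r}$. Hence $\phi_T$ is bad for at least a fraction $\pi e^{-4r}/(8K)$ of the values $a\in[0,h]$.

Now keep only $\phi_0$ and $(\zeta_t)_{t\notin I}$ fixed. Let $\mathcal B$ be the set of $(\zeta_t)_{t\in I}$, with all $|\zeta_t|\le3/2$, for which $\phi_T$ is bad. Translation invariance of Lebesgue measure, log-concavity of $f_{|I|}$, and (10) give
$$\begin{aligned}
\mathbb P(\mathcal B)&=\int\frac1h\int_0^h\mathbf 1_{\mathcal B}(\zeta+ia\mathbf 1)\,f_{|I|}(\zeta+ia\mathbf 1)\,da\,d\zeta\\
&\ge\frac{\pi e^{-4r}}{8K}\int\min\{f_{|I|}(\zeta),f_{|I|}(\zeta+ih\mathbf 1)\}\,d\zeta\\
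&\ge\frac{\pi}{16K}\,e^{-(4+6K^2)r}.
\end{aligned}$$
Since $r\le1+\rho\sqrt T$, both cases give the first inequality. ∎

**Remaining questions.** In the regime $\delta\le1/d$, the gap-free burn-in of Theorem 1(a) exceeds the lower bound by one logarithmic factor. We do not know whether that factor is necessary. Theorem 2 removes knowledge of the gap, but its step sizes still use $T$ and upper bounds on $\sigma$ and $M$.
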